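\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\els}{ess\,lim\,sup}

\begin{document}
\title{Averaging with a null recurrent fast component:\\ a necessary and sufficient condition for SDE-BSDEs\\ and for fully nonlinear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
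\maketitle

\begin{abstract}
We consider SDE-BSDEs whose coefficients oscillate in a one-dimensional null recurrent variable. Bahlali, Elouaflin and Pardoux proved an averaging principle in the S-topology for scalar, uniformly elliptic equations which are smooth in the slow variables. We obtain convergence in the uniform topology, together with strong convergence of the component $Z$. No differentiability is needed, the slow component may degenerate, and the backward equation may be a Lipschitz system or a scalar quadratic equation. For Lipschitz generators we show that the existence of the Ces\`aro means is also necessary. We prove a homogenization criterion of the same kind for fully nonlinear, possibly degenerate and nonconvex, parabolic equations, with an explicit averaged operator. It rests on a comparison principle for equations which are only measurable in one space variable.
\end{abstract}

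\noindent\textbf{Key words}: \textit{BSDEs, null recurrent averaging, Ces\`aro means, homogenization, fully nonlinear PDEs, viscosity solutions, measurable coefficients.}

\section{Introduction}

To average an equation with rapidly oscillating coefficients is to find a simpler equation with nearly the same solutions. In periodic media the new coefficients are means against an invariant probability of the fast motion; see \cite{BLP} and, for backward stochastic differential equations (BSDEs), \cite{P,D}. Recent work on fast-slow forward-backward systems \cite{SWY} also relies on invariant laws. In the problem studied here the fast motion is null recurrent, and there is no such law.

Khasminskii and Krylov \cite{KK} considered, in $\R\times\R^d$, the diffusion
\begin{equation}\label{sde0}
dX^\eps_s=b\Big(\frac{X^{1,\eps}_s}{\eps},X^{2,\eps}_s\Big)ds+\sigma\Big(\frac{X^{1,\eps}_s}{\eps},X^{2,\eps}_s\Big)dW_s,
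\end{equation}
with no drift in the fast component $X^{1,\eps}$. Put $a=\frac12\sigma\sigma^*$, let $a_{00}$ be its entry in the fast direction, and let $\rho=1/a_{00}$. Under regularity assumptions, they showed that $X^\eps$ converges in law if $\rho,\rho a,\rho b$ have Ces\`aro limits as $x_1\to\pm\infty$ and the limit equation is weakly unique. The limit coefficients may jump across $\{x_1=0\}$. Uniqueness for such equations was studied by Krylov \cite{K2}.

Bahlali, Elouaflin and Pardoux attached to \eqref{sde0} the backward equation
\begin{equation}\label{bsde0}
Y^\eps_s=H(X^\eps_t)+\int_s^tf\Big(\frac{X^{1,\eps}_r}{\eps},X^{2,\eps}_r,Y^\eps_r,Z^\eps_r\Big)dr-\int_s^tZ^\eps_r\,dM^\eps_r,
\end{equation}
where $M^\eps$ is the martingale part of $X^\eps$. They treated generators independent of $z$ in \cite{BEP1} and the general case in \cite{BEP2}. The main theorem of \cite{BEP2} is the strongest result we know on this problem. It states that $(Y^\eps,\int Z^\eps dM^\eps)$ converges in law for Jakubowski's S-topology, and it yields pointwise convergence for the associated semilinear PDEs. There $Y$ is scalar, $a$ is uniformly elliptic, and the coefficients are twice differentiable in $(x_2,y,z)$, with uniform Ces\`aro limits for the derivatives as well. The convergence of $Z^\eps$ itself is not established.

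Theorem \ref{thbsde} below improves that result in four ways.
\begin{enumerate}
\item The convergence holds in the uniform topology, jointly with $X^\eps$, and $Z^\eps$ converges in a strong sense. In the elliptic case it converges in law in $L^2(0,t)$.
\item The coefficients need only be measurable in $x_1$ and continuous in $x_2$, uniformly in $x_1$. Only the pointwise Ces\`aro limits of $\rho,\rho a,\rho b,\rho f$ are used.
\item The slow component may degenerate, provided the forward equations are well posed. This is automatic for the Lipschitz coefficients of \cite{BEP2}. The process $Y$ may be vector valued, or scalar with a generator of quadratic growth in $z$.
\item For Lipschitz generators the existence of the Ces\`aro limits is also necessary.
\end{enumerate}
The proof uses no PDE. We approximate the solution of the \emph{averaged} BSDE by continuous functionals of the path, insert them in the oscillating equation, and run that equation forward. The resulting process almost reaches the terminal condition, so it is close to the true solution. Measuring an error by the terminal mismatch is the idea behind the a posteriori estimates of \cite{BS}. Martingale representation for the limit also plays a central role in the stability theorems of \cite{BDM,PPS}, where the generators converge strongly.

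We then ask whether the semilinear structure is needed at all. Theorem \ref{thpde} shows that it is not. For
\[
\partial_tv^\eps=F(x_1/\eps,x_2,v^\eps,\nabla v^\eps,D^2v^\eps),
\]
one solves the equation for $\partial^2_{x_1}v^\eps$ and takes the Ces\`aro mean of the result. Homogenization occurs if and only if this mean exists. No convexity is assumed, and ellipticity is required in the direction $x_1$ only.

The main step is a comparison principle for operators which are merely measurable in $x_1$. With measurable dependence on all variables, uniqueness fails even for linear equations \cite{Na}. With one measurable variable it is known in the linear, uniformly parabolic case \cite{KiK}. For nonconvex equations, known results cover H\"older continuous leading coefficients \cite{K3}, and uniformly elliptic or parabolic problems with one flat interface \cite{DFS,SCS,JSC}. (The preprint \cite{Oh} announces a comparison principle for a different notion of solution, which uses the value of a discontinuous operator at every point. It does not treat stability, and we do not use it.) Regularization in the tangential variables is a familiar tool in interface problems. Our observation is that, applied to a subsolution, it produces a function which is semiconvex in \emph{all} the variables. Our test functions are modelled on those of Ishii \cite{Is} for equations measurable in time. The passage to the limit follows Evans \cite{Ev} and Barles \cite{Ba}.

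Section 2 contains the assumptions and the statements. The PDE theorem is proved in Section 3 and the SDE-BSDE theorem in Section 4. These two sections can be read independently. The appendix states the main results that we quote.

\section{Formulation of the problem and the main results}

\subsection{Notations}

Let $n=d+1$, $x=(x_1,x_2)\in\R\times\R^d$ and $\jx=(1+|x|^2)^{1/2}$. Coordinates are numbered $0,\dots,d$, the index $0$ referring to $x_1$. Matrices carry the Hilbert--Schmidt norm. For a symmetric $n\times n$ matrix $A$, we write $A[s,\xi]$ for its quadratic form at $(s,\xi)\in\R\times\R^d$. The matrix $J$ has $J_{00}=1$ and all other entries zero. The letter $C$ denotes constants which may change from line to line.

We allow arbitrary dependence on $\eps$, and reserve the index $\eps=0$ for limits. A family of Borel functions $g^\eps(x_1,w)$, where $w$ stands for all the variables other than $x_1$, is \emph{admissible} if on each bounded set it is bounded and uniformly continuous in $w$, uniformly in $(\eps,x_1)$. We write $g^\eps\wto g^0$ if
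\[
\int_Ig^\eps(x_1,w)\,dx_1\to\int_Ig^0(x_1,w)\,dx_1\quad\text{for every bounded interval $I$ and every $w$.}
\]
For fixed $w$ this is weak-$*$ convergence in $L^\infty_{loc}$, and the primitives converge locally uniformly.

By a diagonal argument over a countable dense set of $w$, every admissible sequence has a subsequence converging in this sense to an admissible limit. The limit is determined for almost every $x_1$. At an exceptional $x_1\in[j,j+1)$ we give it its values at a fixed non-exceptional point of $[j,j+1)$. The hypotheses below, once they hold for almost every $x_1$, then hold everywhere with larger constants.

A \emph{Lebesgue point} of an admissible $g$ is a number $x_1$ which is a Lebesgue point of $s\mapsto g(s,\cdot)\in C(\{|w|\le R\})$ for every $R$. Almost every $x_1$ is one.

Finally, if $g^\eps(x_1,w)=g(x_1/\eps,w)$, a change of variable shows that $g^\eps$ converges in the sense $\wto$ if and only if the Ces\`aro limits
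\begin{equation}\label{cesaro}
g^\pm(w)=\lim_{x_1\to\pm\infty}\frac1{x_1}\int_0^{x_1}g(s,w)\,ds
\end{equation}
exist for every $w$. The limit is then $g^+1_{\{x_1>0\}}+g^-1_{\{x_1\le0\}}$.

\subsection{Assumptions}

The positive constants $\lambda,K,q$ do not depend on $\eps$. We put $\mathcal L^\eps=\tr(a^\eps D^2)+b^\eps\cdot\nabla$ and $\rho^\eps=1/a^\eps_{00}$. For $z\in\R^{m\times n}$ we set $|z|_a^2=2\tr(zaz^*)$.

\medskip\noindent\textbf{Assumption (A).} The families $a^\eps(x)$, $b^\eps(x)$ are admissible, $a^\eps$ is symmetric and nonnegative, and
\[
a^\eps_{00}\ge\lambda,\qquad|a^\eps|\le K\jx^2,\qquad|b^\eps|\le K\jx.
\]

\noindent\textbf{Assumption (B).} There are admissible $\rho^0>0$, $a^0$, $b^0$, $f^0$ such that
\[
(\rho^\eps,\rho^\eps a^\eps,\rho^\eps b^\eps,\rho^\eps f^\eps)\wto(\rho^0,\rho^0a^0,\rho^0b^0,\rho^0f^0).
\]
In particular $\rho^0=1/a^0_{00}$.

\medskip\noindent\textbf{Assumption (C).} The family $f^\eps(x,y,z)$, with values in $\R^m$, is admissible, and $H:\R^n\to\R^m$ is continuous. One of the following holds, with $a=a^\eps(x)$.
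\begin{itemize}
\item[(C1)] $H$ has polynomial growth, $|f^\eps(x,0,0)|\le K\jx^q$, and
\[|f^\eps(x,y,z)-f^\eps(x,y',z')|\le K(|y-y'|+|z-z'|_a).\]
\item[(C2)] $m=1$, $|H|+|f^\eps(x,0,0)|\le K$, and
\[|f^\eps(x,y,z)-f^\eps(x,y',z')|\le K|y-y'|+K(1+|z|_a+|z'|_a)|z-z'|_a.\]
\end{itemize}

\noindent\textbf{Assumption (U).} For every $\eps\ge0$ and every $x$, the martingale problem for $\mathcal L^\eps$ started from $x$ has exactly one solution $\P^\eps_x$ on $\Omega=C(\R_+;\R^n)$.

\medskip We shall see that each of the following conditions implies (U).
\begin{itemize}
\item[(L)] $a^\eps=\frac12\sigma^\eps(\sigma^\eps)^*$, where the Borel functions $\sigma^\eps$ and $b^\eps$ are Lipschitz in $x_2$ on bounded sets, uniformly in $(\eps,x_1)$.
\item[(E)] $a^\eps\ge\lambda I$.
\end{itemize}

The fully nonlinear problem is
\begin{equation}\label{pde}
\partial_tv^\eps=F^\eps(x,v^\eps,\nabla v^\eps,D^2v^\eps)\quad\text{in }(0,\infty)\times\R^n,\qquad v^\eps(0,\cdot)=H.
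\end{equation}

\noindent\textbf{Assumption (F).} The real Borel functions $F^\eps(x,y,z,A)$ satisfy the three conditions below.
\begin{itemize}
\item[(F1)] $F^\eps$ is nondecreasing in $A$, and $F^\eps(x,y,z,A+\mu J)\ge F^\eps(x,y,z,A)+\lambda\mu$ for $\mu\ge0$.
\item[(F2)] $|F^\eps(x,0,0,0)|\le K\jx^q$, and $|F^\eps(x,y,z,A)-F^\eps(x,y',z',A')|\le\ell$, where
\[\ell=K\big(|y-y'|+\jx|z-z'|+\jx^2|A-A'|\big).\]
\end{itemize}
For $\tau\in\R$, these two conditions define a unique number $G^\eps=G^\eps(x,y,\tau,z,A)$ by
\begin{equation}\label{defG}
F^\eps(x,y,z,A-G^\eps J)=\tau.
\end{equation}
Thus $F^\eps$ is the unique zero of $\tau\mapsto G^\eps$. In the semilinear case, $G^\eps=\rho^\eps(F^\eps-\tau)$.
\begin{itemize}
\item[(F3)] For each $R$ there is a nondecreasing function $\omega_R$, with $\omega_R(0+)=0$, such that
\[
G^\eps(x_1,x_2,y,\tau,z,A)-G^\eps(x_1,x_2',y,\tau,z,A')\le\omega_R\big(\kappa|x_2-x_2'|^2+(1+|\tau|+|z|)|x_2-x_2'|\big)
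\]
whenever $|x_1|,|x_2|,|x_2'|,|y|\le R$, $\kappa>0$, and
\begin{equation}\label{matrix}
A[s,\xi]-A'[s,\xi']\le\kappa|\xi-\xi'|^2\qquad\text{for all }s\in\R,\ \xi,\xi'\in\R^d.
\end{equation}
\end{itemize}
Condition (F3) is the usual structure condition \cite[(3.14)]{CIL}, imposed in the slow variable only. It holds whenever $F^\eps$ does not depend on $x_2$, because \eqref{matrix} implies $A\le A'$. Remark \ref{isaacs} gives further examples.

\subsection{The main results}

We begin with the forward equation. Part (ii) of the next proposition is of a known type, see \cite{K2,KiK}.

\begin{proposition}\label{forward}
Assume (A) and (C).
\begin{itemize}
\item[(i)] Every sequence $\eps\to0$ has a subsequence along which (B) holds. The limit in (B) satisfies (A) and (C). It satisfies (L), or (E), if the family does.
\item[(ii)] Under (L) or (E), the martingale problems are well posed. In particular (B) then implies (U).
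\end{itemize}
\end{proposition}

\begin{proof}
(i) The family $\rho^\eps(1,a^\eps,b^\eps,f^\eps)$ is admissible and $\rho^\eps$ is locally bounded away from zero. This gives the subsequence. For $g=a,b,f$ and almost every $x_1$,
\[
g^0(x_1,w)=\lim_{I\downarrow\{x_1\}}\ \lim_{\eps\to0}\ \frac{\int_Ig^\eps\rho^\eps}{\int_I\rho^\eps}.
\]
These weighted means preserve the bounds in (A), (C) and (E). For the terms involving $|\cdot|_a$, use the Cauchy--Schwarz inequality and the fact that $|z|_a^2$ is linear in $a$.

Under (L), $\rho^0$ and $\rho^0b^0$ are locally Lipschitz in $x_2$. Consider the operator $\Gamma(x_2):\xi\mapsto(\rho^\eps/2)^{1/2}(\sigma^\eps)^*\xi$ from $\R^n$ to $L^2(I,dx_1/|I|)$. It is locally Lipschitz in $x_2$, and $\Gamma^*\Gamma$ is the mean of $\rho^\eps a^\eps$ over $I$. By (T1) of the appendix, the square root of this mean is locally Lipschitz in $x_2$, uniformly in $\eps$ and in $I$ within a bounded set. Hence so are $(\rho^0a^0)^{1/2}$ and $(2a^0)^{1/2}$.

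(ii) We drop $\eps$. Linear growth excludes explosion. By localization \cite[Chapter 10]{SV}, we may therefore compose the coefficients with the projection on a large cube.

Assume (L). Let $\varphi$ be the first row of $\sigma$ and $\tilde\sigma$ the block of the other rows. Then
\begin{equation}\label{Sigma}
\rho a=\Sigma\Sigma^*,\qquad\Sigma=\begin{pmatrix}1&0\\ \beta&\gamma\end{pmatrix},\qquad\beta=\frac{\tilde\sigma\varphi^*}{|\varphi|^2},\qquad\gamma=\frac{\tilde\sigma}{|\varphi|}\Big(I-\frac{\varphi^*\varphi}{|\varphi|^2}\Big).
\end{equation}
A time change \cite[Section 6.5]{SV} reduces $\mathcal L$ to $\rho\mathcal L$. Girsanov's theorem then removes the drift of the first coordinate, and subtracts $\beta\rho b_0$ from the other drift. We are left with $X^1=x_1+\sqrt2B$, where $B$ is a Brownian motion, and with an It\^o equation for $X^2$ whose coefficients are bounded, adapted to $B$, and Lipschitz in $X^2$. This system has a pathwise unique strong solution.

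Assume (E). A solution exists by \cite[Section 2.6]{K1}. For a smooth compactly supported $h$, take the function $u$ given by (T2) with $p>n+1$. The It\^o--Krylov formula gives $\E\int_0^Th(s,X_s)ds=-u(0,x)$. So the one-dimensional marginals are determined for every starting point, which implies uniqueness \cite[Theorem 6.2.3]{SV}.
\end{proof}

We next specify the meaning of \eqref{pde}, omitting $\eps$.

\begin{definition}\label{visc}
An upper semicontinuous function $u$ is a \emph{subsolution} if the following holds. Let $\phi(t,x)$ be $C^2$, let $\psi(x_1)$ be in $W^{2,\infty}_{loc}$, and let $u-\phi-\psi$ have a local maximum at $(\hat t,\hat x)$, with $\hat t>0$. Put
\[
g(s)=G\big(s,\hat x_2,u,\partial_t\phi,\nabla(\phi+\psi),D^2\phi\big),
\]
the last four arguments being evaluated at $(\hat t,\hat x)$. Then
\begin{equation}\label{sub}
\els_{s\to\hat x_1}\ [\psi''(s)+g(s)]\ge0.
\end{equation}
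\emph{Supersolutions} are defined symmetrically. A \emph{solution} is a continuous function on $\R_+\times\R^n$ which is both.
\end{definition}

For continuous $F$ this is the usual notion of viscosity solution (Lemma \ref{test}). In the uniformly parabolic case, every $L^p$-viscosity solution in the sense of \cite{CKS} is a solution, since our test functions belong to $W^{1,2}_{p,loc}$. Below, polynomial growth in $x$ is understood locally uniformly in $t$.

\begin{theorem}[Averaging of fully nonlinear PDEs]\label{thpde}
Assume (F).
\begin{itemize}
\item[(i)] For each $\eps$, let $u$ be a subsolution and $v$ a supersolution, both of polynomial growth. If $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$. For every continuous $H$ of polynomial growth, \eqref{pde} has a unique solution $v^\eps$ of polynomial growth.
\item[(ii)] If $G^\eps\wto G^0$, then $G^0$ is associated by \eqref{defG} with an operator $F^0$ satisfying (F), and $v^\eps\to v^0$ locally uniformly on $\R_+\times\R^n$.
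\item[(iii)] Conversely, if $v^\eps$ converges pointwise for every polynomial $H$ of degree at most two, then $G^\eps$ converges in the sense $\wto$.
\end{itemize}
\end{theorem}

We turn to the backward equation. Let $X$ be the canonical process on $\Omega$, and let $M^\eps=X-X_0-\int_0^\cdot b^\eps(X_r)dr$. Under $\P^\eps_x$, with the augmented canonical filtration, consider
\begin{equation}\label{bsde}
Y^\eps_s=H(X_t)+\int_s^tf^\eps(X_r,Y^\eps_r,Z^\eps_r)\,dr-(N^\eps_t-N^\eps_s),\qquad N^\eps=\int_0^\cdot Z^\eps_r\,dM^\eps_r.
\end{equation}
Under (A), (C) and (U) this equation has a unique solution, in the classes described in (T3) and (T4), and $Y^\eps_0$ is deterministic. We write $y^\eps(t,x)=Y^\eps_0$.

\begin{theorem}[Averaging of the SDE-BSDE]\label{thbsde}
Assume (A), (B), (C) and (U), and fix $(t,x)$.
\begin{itemize}
\item[(i)] The law of $(X,M^\eps,Y^\eps,N^\eps)$ under $\P^\eps_x$ converges to that of $(X,M^0,Y^0,N^0)$ under $\P^0_x$, for the uniform topology on $[0,t]$.
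\item[(ii)] For every $\delta>0$ there is a bounded, continuous, non-anticipative functional $\zeta$ such that, for $\eps=0$ and for all small $\eps$,
\[
\P^\eps_x\Big(\int_0^t|Z^\eps_s-\zeta_s(X)|^2_{a^\eps(X_s)}\,ds>\delta\Big)<\delta.
\]
Under (E), $Z^\eps$ converges in law to $Z^0$ for the norm topology of $L^2(0,t)$, jointly with the processes in (i).
\item[(iii)] $y^\eps\to y^0$ locally uniformly on $\R_+\times\R^n$.
\end{itemize}
Conversely, assume (A), (C1), and either (L) or (E). If $\P^\eps_x$ converges weakly for every $x$, and $y^\eps$ converges pointwise for every affine $H$, then (B) holds.
\end{theorem}

By \eqref{cesaro}, the two theorems give the following statement.

\begin{corollary}[Ces\`aro means]\label{cor}
Suppose that the coefficients depend on $\eps$ through $x_1/\eps$.
\begin{itemize}
\item[(i)] Assume (A), (C1), and either (L) or (E). The solution $(X^\eps,Y^\eps)$ of \eqref{sde0}--\eqref{bsde0} converges in law, for all $(t,x)$ and all $H$ as in (C1), if and only if $\rho,\rho a,\rho b,\rho f$ have Ces\`aro limits. The averaged coefficients on the two half-spaces are $(\rho g)^\pm/\rho^\pm$, for $g=a,b,f$.
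\item[(ii)] Assume (F). The solutions of \eqref{pde} converge for all continuous $H$ of polynomial growth if and only if $G$ has Ces\`aro limits. On the two half-spaces, the averaged operator is the unique root $\tau$ of $G^\pm(x_2,y,\tau,z,A)=0$.
\end{itemize}
\end{corollary}

\begin{remark}
The hypotheses of \cite{BEP2} imply (A), (B), (C1), (L) and (E). (As in the proofs of that paper, $H$ is continuous and the bounds on derivatives are uniform in $x_1$.) So Theorem \ref{thbsde} contains its averaging theorem and its corollary on PDEs. We do not obtain a rate of convergence. In the fully nonlinear case we treat the PDE only, not the associated second order BSDE.
\end{remark}

\begin{remark}\label{isaacs}
Assumption (F) covers the Isaacs operators
\[
F=\inf_i\sup_j\big\{\tr(a^{ij}A)+zb^{ij}+f^{ij}(x,y,z)\big\}.
\]
Here the index sets are countable, and the coefficients satisfy (A), (L) and (C1) uniformly, with $m=1$. We also require $|f^{ij}(x_1,x_2,y,z)-f^{ij}(x_1,x_2',y,z)|\le\omega_R((1+|z|)|x_2-x_2'|)$ for bounded $x_1,x_2,x_2',y$. Indeed,
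\[
G=\inf_i\sup_j\rho^{ij}\big\{\tr(a^{ij}A)+zb^{ij}+f^{ij}-\tau\big\}.
\]
The matrices $\Sigma,\Sigma'$ given by \eqref{Sigma} at $x_2$ and $x_2'$ have the same first row. So \eqref{matrix}, applied column by column, gives $\tr(\Sigma\Sigma^*A)-\tr(\Sigma'\Sigma'^*A')\le\kappa|\Sigma-\Sigma'|^2$, and (F3) follows.
\end{remark}

\begin{remark}
The continuity in $x_2$ has to be uniform in the fast variable. Take $d=1$, $X^1=X^2=B$ a Brownian motion started from $0$, and $H=0$. Let $f(x)=\chi(x_2)\cos(x_1/x_2)$, where $\chi\in C_c^\infty(0,\infty)$ is nonnegative and not zero. Then $f$ is smooth and bounded, and its Ces\`aro means tend to $0$ uniformly in $x_2$. Yet $Y_0^\eps=\cos(1/\eps)\,\E\int_0^t\chi(B_s)ds$ has no limit.
\end{remark}

\section{Proof of Theorem \ref{thpde}}

We omit $\eps$ when a single operator is involved. Replacing $F$ by $-F(x,-y,-z,-A)$ preserves (F), so every statement on subsolutions has a counterpart for supersolutions.

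\subsection{The function $G$ and the test functions}

By \eqref{defG}, conditions (F1) and (F2) are equivalent to the following properties. The function $G$ is nondecreasing in $A$ and, for $\mu\in\R$ and $h\ge0$,
\begin{gather}
G(x,y,\tau,z,A+\mu J)=G(x,y,\tau,z,A)+\mu,\qquad\pm G(x,0,\pm K\jx^q,0,0)\le0,\label{G1}\\
\frac h{K\jx^2}\le G(x,y,\tau,z,A)-G(x,y,\tau+h,z,A)\le\frac h\lambda,\label{G2}\\
G(x,y',\tau+\ell,z',A')\le G(x,y,\tau,z,A).\label{G3}
\end{gather}
In particular, $G$ is globally Lipschitz in $(y,\tau,z,A)$, locally uniformly in $x$. For $\delta>0$, the pair $(A,A+\delta I)$ satisfies \eqref{matrix} with $\kappa=1+|A|+|A|^2/\delta$. So (F3) gives continuity in $x_2$, and the family $G^\eps$ is admissible.

These properties and (F3) are linear in $G$, and they remain true when $\jx$ is replaced by a larger number. They are therefore preserved, up to a change of constants, by mollification in $x_1$ and by the convergence $\wto$. This proves the first assertion of (ii).

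\begin{lemma}\label{test}
(a) If $F$ is continuous, Definition \ref{visc} agrees with the usual definition.

(b) Let $u$ be a subsolution, let $\phi\in C^2$, and let $u-\phi$ have a local maximum at $(\hat t,\hat x)$. If $\hat x_1$ is a Lebesgue point of $G$, then $G(\hat x,u,\partial_t\phi,\nabla\phi,D^2\phi)\ge0$ at that point. If \eqref{sub} holds with a constant $c$ in place of $0$, so does this inequality.
\end{lemma}

\begin{proof}
Suppose that \eqref{sub} fails. Then $\psi''\le-g-\delta$ almost everywhere near $\hat x_1$, for some $\delta>0$. The function with second derivative $-g-\delta$, and with the same value and slope as $\psi$ at $\hat x_1$, lies above $\psi$ near $\hat x_1$. Hence
\begin{equation}\label{reduce}
\text{if \eqref{sub} fails, it fails for a test function with }\psi''=-g-\delta.
\end{equation}
If $F$ is continuous, so is $G$, and this test function is $C^2$. Since $G$ has the sign of $F-\tau$, a usual subsolution satisfies \eqref{sub}. The converse follows by taking $\psi=0$. This proves (a).

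For (b), take $\psi''=g(\hat x_1)-g+2\delta$, with $\psi(\hat x_1)=\psi'(\hat x_1)=0$. Then $\psi(s)=(\delta+o(1))(s-\hat x_1)^2$ is nonnegative near $\hat x_1$. So \eqref{sub} applies and gives $g(\hat x_1)+2\delta\ge c$. Let $\delta\to0$.
\end{proof}

\subsection{Semiconvexity}

Here and in the next subsection, points are written $(x_1,w)$ with $w=(t,x_2)$. We move the origin to a given point with positive time, and put $Q_r=\{|x_1|\le r,\ |w|\le r\}$.

\begin{lemma}\label{semi}
Let $u$ be a subsolution near $Q_{3r}$, with $|u|\le C_0$. Define
\[
u^\kappa(x_1,w)=\max_{|w'|\le3r}\Big\{u(x_1,w')-\frac\kappa2|w-w'|^2\Big\}.
\]
There is a constant $C$ such that, for all large $\kappa$, the function $u^\kappa$ is $C\sqrt\kappa$-Lipschitz on $Q_r$, and $u^\kappa+C\kappa(x_1^2+|w|^2)$ is convex on $Q_r$.
\end{lemma}

\begin{proof}
The function $u^\kappa$ is upper semicontinuous and bounded by $C_0$. A maximizer $w'$ satisfies $\kappa|w-w'|^2\le4C_0$. So $u^\kappa$ is $C\sqrt\kappa$-Lipschitz in $w$, and $|w'|<3r$ when $|w|\le2r$ and $\kappa$ is large.

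Fix $(x_1,w)\in Q_{2r}$ and $\nu\in\R^{d+1}$. Suppose that a $C^2$ function $\chi$ touches $s\mapsto u^\kappa(x_1+s,w+s\nu)$ from above at $s=0$. Then
\[
u(x_1+s,w'')\le\chi(s)+\frac\kappa2|w+s\nu-w''|^2,
\]
with equality at $s=0$, $w''=w'$. Use the right side as a test function. At the contact point, its first derivatives are bounded by $|\chi'(0)|+C\sqrt\kappa(1+|\nu|)$. Its spatial Hessian differs from $\chi''(0)J$ by at most $C\kappa(1+|\nu|^2)$. By \eqref{sub}, \eqref{G1} and the Lipschitz continuity of $G$,
\begin{equation}\label{line}
\chi''(0)\ge-C_1\big(\kappa(1+|\nu|^2)+|\chi'(0)|\big),
\end{equation}
where $C_1$ does not depend on $\kappa$, $\nu$ or the point.

We first take $\nu=0$. Fix $N>2C_0+C_1$ and $(s_0,w)\in Q_r$. On $|s-s_0|\le\kappa^{-1/2}$, compare $u^\kappa(s,w)$ with
\[
\chi(s)=u^\kappa(s_0,w)+N\big(2\sqrt\kappa\,|s-s_0|-\kappa|s-s_0|^2\big).
\]
The difference $u^\kappa-\chi$ vanishes at $s_0$ and is negative at the endpoints. At a positive maximum, \eqref{line} would give $2N\kappa\le C_1\kappa+2C_1N\sqrt\kappa$, which is false for large $\kappa$. Hence $u^\kappa(s,w)-u^\kappa(s_0,w)\le2N\sqrt\kappa|s-s_0|$. Exchanging $s$ and $s_0$, we obtain the Lipschitz bound in $x_1$.

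Inside $Q_r$ we now have $|\chi'(0)|\le C\sqrt\kappa(1+|\nu|)$, so \eqref{line} becomes $\chi''(0)\ge-C\kappa(1+|\nu|^2)$. A continuous function of one variable is convex if every $C^2$ function touching it from above has a nonnegative second derivative at the contact point. Thus $u^\kappa+C\kappa(x_1^2+|w|^2)$ is convex along every line of direction $(1,\nu)$. By continuity it is convex along every line.
\end{proof}

\subsection{The comparison principle}

Let $u,v$ be as in (i), and suppose that $u>v$ at some point with $t<T$.

\medskip\noindent\textbf{Step 1:} \textit{Localization.} Let $\Phi=(T-t)^{-1}e^{Lt}\jx^k$, where $k$ exceeds the growth exponents of $u$ and $v$. Take $L$ so large that
\[
\partial_t\Phi\ge\Phi+K\big(\Phi+\jx|\nabla\Phi|+\jx^2|D^2\Phi|\big).
\]
The supremum $\theta>0$ of $(u-v)/\Phi$ over $[0,T)\times\R^n$ is attained at a point with positive time. Take this point as the origin, and replace $u$ by $u-\theta\Phi-(x_1^2+|w|^2)^2$. By \eqref{G2} and \eqref{G3}, there are $r,c>0$ with the following two properties. Near $Q_{3r}$, the new function $u$ satisfies \eqref{sub} with $c$ in place of $0$. Moreover $u\le v$ on $Q_{3r}$, with equality only at the origin.

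\medskip\noindent\textbf{Step 2:} \textit{Doubling of the slow variables.} Let $v_\kappa=-(-v)^\kappa$. For $|x_1|,|w|,|\tilde w|\le r$, put
\[
\Psi(x_1,w,\tilde w)=u^\kappa(x_1,w)-v_\kappa(x_1,\tilde w)-\frac\kappa2|w-\tilde w|^2.
\]
By Lemma \ref{semi}, $\Psi$ is semiconvex. Also $\Psi(0)\ge0$.

For each $\kappa$, consider any point at which $\Psi\ge-1/\kappa$. Let $w'$ and $\tilde w'$ be optimal in the definitions of $u^\kappa$ and $v_\kappa$. Then
\[
\frac\kappa2\big(|w'-w|^2+|w-\tilde w|^2+|\tilde w-\tilde w'|^2\big)\le u(x_1,w')-v(x_1,\tilde w')+\frac1\kappa.
\]
The right side is bounded, so along subsequences $w,w',\tilde w,\tilde w'$ have a common limit as $\kappa\to\infty$. By semicontinuity and Step 1, the limit point is the origin and the right side tends to zero. In particular,
\begin{equation}\label{small}
\kappa|w'-\tilde w'|^2\to0,\qquad u(x_1,w')-v(x_1,\tilde w')\to0.
\end{equation}
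It also follows that, for large $\kappa$, the maximum of $\Psi$ is attained at an interior point.

Make this maximum strict by subtracting the fourth power of the distance to that point, and apply (T6). The conditions (a) and (b) below hold almost everywhere, by Alexandrov's theorem and Fubini's theorem. So we can choose a point $(x_1,w,\tilde w)$ such that:
\begin{itemize}
\item[(a)] $x_1$ is a Lebesgue point of $G$;
\item[(b)] $u^\kappa$ is twice differentiable at $(x_1,w)$, and $v_\kappa$ at $(x_1,\tilde w)$;
\item[(c)] $\Psi\ge-1/\kappa$, $|\nabla\Psi|\le1/\kappa$ and $D^2\Psi\le I/\kappa$ at this point.
\end{itemize}
Let $(\tau,z,A)$ be the time derivative, the spatial gradient and the spatial Hessian of $u^\kappa$ at $(x_1,w)$. Let $(\tilde\tau,\tilde z,\tilde A)$ be those of $v_\kappa$ at $(x_1,\tilde w)$. By (c) and Lemma \ref{semi},
\[
|\tau-\tilde\tau|+|z-\tilde z|\le C/\kappa,\qquad|\tau|+|z|\le C\sqrt\kappa,
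\]
and the pair $(A-I/\kappa,\ \tilde A+I/\kappa)$ satisfies \eqref{matrix}.

\medskip\noindent\textbf{Step 3:} \textit{Conclusion.} For small $(s,e)$ we have
\[
u(x_1+s,w'+e)\le u^\kappa(x_1+s,w+e)+\frac\kappa2|w-w'|^2,
\]
with equality at $(0,0)$. So the second order Taylor polynomial of $u^\kappa$, translated and increased by an arbitrarily small positive quadratic form, touches $u$ from above at $(x_1,w')$. The same argument applies to $v$. Let $x_2'$ and $\tilde x_2'$ be the space components of $w'$ and $\tilde w'$. Lemma \ref{test}(b) gives
\[
G\big(x_1,x_2',u(x_1,w'),\tau,z,A\big)\ge c,\qquad G\big(x_1,\tilde x_2',v(x_1,\tilde w'),\tilde\tau,\tilde z,\tilde A\big)\le0.
\]
Both inequalities hold at the same $x_1$. Subtracting them, and using the Lipschitz continuity of $G$ and (F3), we get
\[
c\le\frac C\kappa+C\,|u(x_1,w')-v(x_1,\tilde w')|+\omega_R\big(\kappa|w'-\tilde w'|^2+C\sqrt\kappa\,|w'-\tilde w'|\big).
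\]
By \eqref{small} the right side tends to zero. This contradiction proves the comparison principle.\qed

\subsection{Existence and convergence}

\begin{lemma}\label{stab}
Suppose that $G^\eps\wto G^0$. Let $u^\eps$ be subsolutions for $G^\eps$, locally bounded uniformly in $\eps$. Then $\bar u(t,x)=\limsup_{(\eps,t',x')\to(0,t,x)}u^\eps(t',x')$ is a subsolution for $G^0$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{reduce}, $\bar u-\phi-\psi$ has a local maximum at some point $(\hat t,\hat x)$, with $\psi''=-g^0-\delta$. We may assume that the maximum is strict. Define $g^\eps$ like $g^0$, with the same frozen arguments and with $G^\eps$ in place of $G^0$. Let $\psi_\eps''=-g^\eps-\delta$, where $\psi_\eps$ has the value and the slope of $\psi$ at $\hat x_1$. Since $g^\eps\wto g^0$, we have $\psi_\eps\to\psi$ in $C^1_{loc}$.

Along a sequence, $u^\eps-\phi-\psi_\eps$ therefore has local maxima at points tending to $(\hat t,\hat x)$, where the values of $u^\eps$ tend to $\bar u(\hat t,\hat x)$. The frozen arguments at these points converge to those defining $g^0$. By admissibility, the left side of \eqref{sub} at these points is $-\delta+o(1)$. This is a contradiction.
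\end{proof}

Increase $q$ so that it is an even integer and $|H|\le C\jx^q$. Given $\hat x$ and $\delta>0$, choose $N$ such that $|H(x)-H(\hat x)|\le\delta+N|x-\hat x|^q$. For $L$ and $N'$ large, the two functions
\begin{equation}\label{barrier}
H(\hat x)\pm\big(\delta+N|x-\hat x|^q+N'te^{Lt}\jx^q\big)
\end{equation}
are respectively a classical supersolution and a classical subsolution. This holds for every operator satisfying (F2) with given constants.

If $F$ is continuous, Perron's method \cite[Section 4]{CIL}, Lemma \ref{test}(a) and the comparison principle yield a solution. It lies between all the barriers \eqref{barrier}.

For a general $F$, mollify $G$ in $x_1$. This gives continuous operators which satisfy (F) uniformly and for which $G_k\wto G$. By Lemma \ref{stab}, the upper and lower limits of the corresponding solutions are a subsolution and a supersolution. By \eqref{barrier} they have polynomial growth and equal $H$ at $t=0$. By comparison they coincide. So the solutions converge locally uniformly to a solution, which again lies between the barriers. This completes the proof of (i).

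The solutions $v^\eps$ thus lie between barriers which do not depend on $\eps$. The same argument, applied to $v^\eps$, proves (ii).\qed

\subsection{Necessity}

We show that the solutions determine the operator. Let $H$ be a polynomial of degree at most two, let $v$ be the solution, and let $\hat x_1$ be a Lebesgue point of $G$. We claim that
\begin{equation}\label{generator}
\lim_{t\downarrow0}\frac{v(t,\hat x)-H(\hat x)}t=\tau,\qquad\text{where }\tau=F\big(\hat x,H(\hat x),\nabla H(\hat x),D^2H\big).
\end{equation}
Put $g(s)=G(s,\hat x_2,H(\hat x),\tau,\nabla H(\hat x),D^2H)$, so that $g(\hat x_1)=0$. Let $\psi''=-g$, with $\psi(\hat x_1)=\psi'(\hat x_1)=0$. Then $\psi(s)=o(|s-\hat x_1|^2)$. For $\delta>0$, set
\[
V(t,x)=H(x)+\psi(x_1)+\delta|x-\hat x|^2+(\tau+N\delta)t.
\]
By \eqref{G2} and \eqref{G3}, we can choose $N$, independent of $\delta$, such that for almost every $s$ near $\hat x_1$,
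\[
\psi''(s)+G\big(s,\hat x_2,H(\hat x),\tau+N\delta,\nabla H(\hat x),D^2H+2\delta I\big)\le-2\delta.
\]
Recall that $G$ is admissible and decreasing in $\tau$, and that $v$ is continuous. So there is $r>0$ such that, for $t_0\le r$ and $\delta'>0$, the function $v-V-\delta'/(t_0-t)$ has no local maximum in $(0,t_0)\times B_r(\hat x)$. Indeed \eqref{sub} would fail there.

Decrease $r$ so that $V(0,x)\ge H(x)+\frac\delta2|x-\hat x|^2$ on the closed ball. Then choose $t_0$ so that $v\le V$ on $[0,t_0]\times\partial B_r(\hat x)$. Letting $\delta'\to0$, we obtain $v\le V$ in the cylinder. Hence the upper limit in \eqref{generator} is at most $\tau+N\delta$. The lower bound is symmetric, and \eqref{generator} follows.

Under the hypothesis of (iii), part (ii) shows that any two subsequential limits of $G^\eps$ have the same solutions for all these $H$. By \eqref{generator}, the two operators agree for almost every $x_1$. So the limit point is unique, and $G^\eps$ converges.\qed

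\section{Proof of Theorem \ref{thbsde}}

Let $x_\eps\to x$, and write $\P^\eps=\P^\eps_{x_\eps}$, with $x_0=x$. By (A), the Burkholder--Davis--Gundy inequality and Gronwall's lemma, $\sup_{s\le T}|X_s|$ has moments of all orders under $\P^\eps$, bounded uniformly in $\eps$. Also $\E^\eps|X_s-X_r|^4\le C|s-r|^2$ for $r,s\le T$. So the family $\P^\eps$ is tight.

\subsection{Averaging of additive functionals}

Let $T_R=\inf\{s:|X_s|\ge R\}$. For an integrable function $h$ on $[-R,R]$, let $\|h\|_R$ be the supremum of $|\int_Ih|$ over the intervals $I\subset[-R,R]$. Following \cite{KK}, take $V''=h$ with $V'(0)=0$, so that $|V'|\le\|h\|_R$. For $s\le T_R$, the It\^o--Tanaka and occupation formulas give
\[
\int_0^sh(X^1_r)a^\eps_{00}(X_r)\,dr=V(X^1_s)-V(X^1_0)-\int_0^sV'(X^1_r)\,dX^1_r.
\]
Consequently, for $t\le T$,
\begin{equation}\label{occ}
\E^\eps\sup_{s\le t\wedge T_R}\Big|\int_0^sh(X^1_r)a^\eps_{00}(X_r)\,dr\Big|\le C_{R,T}\sqrt t\,\|h\|_R.
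\end{equation}
Since $a^\eps_{00}\ge\lambda$, it follows that for $h\ge0$,
\begin{equation}\label{occ2}
\E^\eps\int_0^{t\wedge T_R}h(X^1_r)\,dr\le C_{R,T}\sqrt t\,\|h\|_{L^1(-R,R)}.
\end{equation}
The estimate \eqref{occ2} also holds for every weak limit $\P$ of $\P^\eps$. For continuous $h$ this is because $T_R$ is lower semicontinuous. The resulting inequality between measures then extends to Borel $h$.

\begin{lemma}\label{avg}
Let $g^\eps(x,\theta)$, $\eps\ge0$, be admissible and vector valued, with $\rho^\eps g^\eps\wto\rho^0g^0$. Let $\theta$ be a continuous map from $\Omega$ to $C(\R_+;\R^l)$. Suppose that $\P^\eps\Rightarrow\P$ along a sequence. Then the law of $(X,\int_0^\cdot g^\eps(X_r,\theta_r)dr)$ under $\P^\eps$ converges to that of $(X,\int_0^\cdot g^0(X_r,\theta_r)dr)$ under $\P$, for the locally uniform topology.
\end{lemma}

\begin{proof}
Put $w_r=(X^2_r,\theta_r)$ and $h^\eps=\rho^\eps(g^\eps-g^0)$. Then $h^\eps$ is admissible and $h^\eps\wto0$. Moreover
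\[
(g^\eps-g^0)(X_r,\theta_r)=h^\eps(X^1_r,w_r)\,a^\eps_{00}(X_r).
\]
Fix $T$ and $\delta>0$, and a compact set $\mathcal K\subset\Omega$ with $\P^\eps(\mathcal K)\ge1-\delta$ for all $\eps$. On $\mathcal K$, the paths $X$ and $w$ are bounded and equicontinuous on $[0,T]$. Given $\delta'>0$, we can therefore find a partition of $[0,T]$ into $k$ intervals and a finite set $\mathcal W$, both independent of $\eps$, with the following property. For each path in $\mathcal K$ and each interval, some $w\in\mathcal W$ satisfies $|h^\eps(X^1_r,w_r)-h^\eps(X^1_r,w)|\le\delta'$ throughout the interval. Hence, on $\mathcal K$,
\[
\sup_{s\le T}\Big|\int_0^s(g^\eps-g^0)(X_r,\theta_r)dr\Big|\le C_{\mathcal K}\delta'+2k\sum_{w\in\mathcal W}\sup_{s\le T}\Big|\int_0^sh^\eps(X^1_r,w)a^\eps_{00}(X_r)dr\Big|.
\]
Since $\|h^\eps(\cdot,w)\|_R\to0$, the sum tends to zero in probability by \eqref{occ}. So we may replace $g^\eps$ by $g^0$.

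Let $g_j$ be mollifications of $g^0$ in $x_1$. They are jointly continuous, so the conclusion holds for $g_j$ by the continuous mapping theorem. The functions $\sup_{|w|\le R}|g_j-g^0|(\cdot,w)$ tend to zero in $L^1(-R,R)$. By \eqref{occ2} and tightness, the error made in replacing $g^0$ by $g_j$ tends to zero in probability, uniformly in $\eps$ and also under $\P$. We conclude by (T7).
\end{proof}

Apply the lemma to $g^\eps=\mathcal L^\eps\phi$, with $\phi\in C_c^\infty(\R^n)$. It shows that every limit point of $\P^\eps$ solves the martingale problem for $\mathcal L^0$ started from $x$. By (U), $\P^\eps\Rightarrow\P^0$.

\subsection{The auxiliary forward processes}

Consider the finite sums $\sum_j\psi_j(s)g_j(X)$, where $\psi_j\in C^1_c((s_j,\infty))$, and $g_j$ is bounded, continuous, and depends only on the path up to time $s_j$. They approximate the indicators of predictable rectangles. So they are dense among predictable processes in $L^2$ of the finite measure $(1+\tr a^0(X_s))\,ds\,d\P^0$ on $[0,t]\times\Omega$. Given $\delta\in(0,1)$, we truncate $(Y^0,Z^0)$ and then choose $\eta,\zeta$ of this form such that
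\begin{equation}\label{approx}
\E^0\int_0^t\big(|Y^0_s-\eta_s|^2+|Z^0_s-\zeta_s|^2_{a^0(X_s)}\big)ds\le\delta.
\end{equation}
For every $\eps\ge0$ define, under $\P^\eps$,
\[
\tilde N^\eps_s=\int_0^s\zeta_r\,dM^\eps_r,\qquad\tilde Y^\eps_s=y^0(t,x)-\int_0^sf^\eps(X_r,\eta_r,\zeta_r)\,dr+\tilde N^\eps_s.
\]
Integration by parts gives $\tilde N^\eps_s=\zeta_sM^\eps_s-\int_0^s\dot\zeta_rM^\eps_r\,dr$, which is a continuous functional of $(X,M^\eps)$. Lemma \ref{avg}, with $g^\eps=(b^\eps,f^\eps)$ and $\theta=(\eta,\zeta)$, therefore gives
\begin{equation}\label{conv}
(X,M^\eps,\tilde Y^\eps,\tilde N^\eps,\eta,\zeta)\Rightarrow(X,M^0,\tilde Y^0,\tilde N^0,\eta,\zeta)
\end{equation}
for the locally uniform topology. For fixed $\eta$ and $\zeta$, the suprema of these processes on bounded intervals have moments of all orders, bounded uniformly in $\eps$.

Put $\Delta=Y^\eps-\tilde Y^\eps$ and $U=Z^\eps-\zeta$, and write $|\cdot|_a$ for $|\cdot|_{a^\eps(X_r)}$. Then
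\begin{equation}\label{Delta}
\Delta_s=H(X_t)-\tilde Y^\eps_t+\int_s^t\gamma_r\,dr-\int_s^tU_r\,dM^\eps_r,\qquad\gamma=f^\eps(X,Y^\eps,Z^\eps)-f^\eps(X,\eta,\zeta).
\end{equation}
We shall prove that the error
\[
D^\eps_\delta=\sup_{s\le t}|\Delta_s|+\sup_{s\le t}|N^\eps_s-\tilde N^\eps_s|+\int_0^t|U_r|_a^2\,dr
\]
satisfies
\begin{equation}\label{goal}
\lim_{\delta\to0}\Big(\E^0[D^0_\delta\wedge1]+\limsup_{\eps\to0}\E^\eps[D^\eps_\delta\wedge1]\Big)=0.
\end{equation}
In the next two subsections the constants do not depend on $\eps$ or $\delta$.

\subsection{The Lipschitz case}

By (C1), \eqref{approx} and Doob's inequality,
\[
\E^0\sup_{s\le t}\big(|\tilde Y^0_s-Y^0_s|^2+|\tilde N^0_s-N^0_s|^2\big)\le C\delta.
\]
Set
\[
e_\eps=\E^\eps\Big[|H(X_t)-\tilde Y^\eps_t|^2+\int_0^t|\tilde Y^\eps_r-\eta_r|^2dr\Big].
\]
Since $Y^0_t=H(X_t)$, we have $e_0\le C\delta$. By \eqref{conv} and uniform integrability, $e_\eps\to e_0$. In \eqref{Delta} we have $|\gamma|\le K(|\Delta|+|U|_a+|\tilde Y^\eps-\eta|)$. So the estimate in (T3) gives
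\[
\E^\eps\Big[\sup_{s\le t}|\Delta_s|^2+\int_0^t|U_r|^2_a\,dr\Big]\le Ce_\eps.
\]
Together with Doob's inequality, this proves \eqref{goal}.

\subsection{The quadratic case}

By (T4), one constant $C_0$ bounds $|Y^\eps|$ and the BMO norm of $N^\eps$, for all $\eps\ge0$. We truncate $\eta$ so that $|\eta|\le C_0$. This affects neither \eqref{approx} nor \eqref{conv}. By (C2), \eqref{approx} and the Cauchy--Schwarz inequality,
\[
\E^0\sup_{s\le t}\big(|\tilde Y^0_s-Y^0_s|+|\tilde N^0_s-N^0_s|\big)\le C\sqrt\delta.
\]
This gives the part of \eqref{goal} which concerns $\eps=0$. Now let
\[
S=t\wedge\inf\{s:|\tilde Y^\eps_s|\ge C_0+1\},\qquad\Gamma=|\Delta_S|+\int_0^S|\tilde Y^\eps_r-\eta_r|\,dr.
\]
Then $|\Delta|\le2C_0+1$ on $[0,S]$, and $\Gamma\le C$. On $\{S=t\}$ we have $\Delta_S=H(X_t)-\tilde Y^\eps_t$. So \eqref{conv} and the portmanteau theorem give
\begin{equation}\label{Gamma}
\limsup_{\eps\to0}\big(\P^\eps(S<t)+\E^\eps\Gamma\big)\le C\sqrt\delta.
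\end{equation}

Since $|\zeta|_a\le|Z^\eps|_a+|U|_a$, condition (C2) lets us write $\gamma=\gamma'+\vartheta|U|_a$, with predictable $\gamma',\vartheta$ such that
\[
|\vartheta|\le K(1+2|Z^\eps|_a),\qquad|\gamma'|\le K\big(|\Delta|+|\tilde Y^\eps-\eta|+|U|_a^2\big).
\]
Let $\Lambda=\int\vartheta|U|_a^{-1}1_{\{|U|_a>0\}}U\,dM^\eps$. Its BMO norm is at most $C$. Let $\Q$ be the probability with density $\mathcal E(\Lambda)_t$ with respect to $\P^\eps$. Under $\Q$, the process $\Delta+\int\gamma'dr$ is a local martingale with bracket $\int|U|_a^2dr$.

The function $\phi(u)=e^{2K|u|}-1-2K|u|$ is $C^2$ and satisfies $\frac12\phi''-K|\phi'|=2K^2$. For $|u|\le2C_0+1$, it also satisfies $|u\phi'(u)|\le C\phi(u)$ and $\phi(u)\le C|u|$. It\^o's formula for $e^{Cs}\phi(\Delta_s)$ on $[0,S]$ therefore gives
\[
\phi(\Delta_{s\wedge S})+\E_\Q\Big[\int_{s\wedge S}^S|U_r|_a^2\,dr\,\Big|\,\mathcal F_s\Big]\le C\,\E_\Q[\Gamma\mid\mathcal F_s].
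\]
By (T5), events of small probability under one of $\P^\eps,\Q$ have small probability under the other, uniformly in $\eps$ and $\delta$. Since $\Gamma$ is bounded, \eqref{Gamma} shows that $\lim_\delta\limsup_\eps\E_\Q\Gamma=0$. By Doob's inequality, $\sup_{s\le S}|\Delta_s|$ and $\int_0^S|U_r|^2_adr$ tend to zero in $\Q$-probability in this double limit. Hence they do so in $\P^\eps$-probability. By \eqref{Gamma} we may replace $S$ by $t$. Finally, the continuous local martingale $N^\eps-\tilde N^\eps$ is uniformly small in probability, because its bracket is. This proves \eqref{goal}.

\subsection{Identification of the limit}

Assertion (i) follows from \eqref{conv}, \eqref{goal} and (T7). The first part of (ii) is contained in \eqref{goal}. Under (E) we have $|U|^2\le|U|_a^2/(2\lambda)$. So the same application of (T7) covers $Z^\eps$ as a random element of $L^2(0,t)$.

For (iii), let also $t_\eps\to t$. Keep $\eta$, $\zeta$ and $\tilde Y^\eps$, which are defined for all times, and solve \eqref{bsde} with horizon $t_\eps$. The convergence \eqref{conv} is locally uniform, so the estimates above remain valid with $t_\eps$ in place of $t$ for $\eps>0$. Now $\Delta_0=y^\eps(t_\eps,x_\eps)-y^0(t,x)$ is deterministic and does not depend on $\delta$. By \eqref{goal} it tends to zero. As this holds whenever $(t_\eps,x_\eps)\to(t,x)$, the function $y^0$ is continuous and the convergence is locally uniform.\qed

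\subsection{Necessity}

Consider one set of coefficients $(a,b,f)$ satisfying (A), (C1), and (L) or (E), with value function $y$. Let $H$ be a polynomial map of degree at most two, and put $k=\mathcal LH+f(\cdot,H,\nabla H)$. We claim that, if $x_1$ is a Lebesgue point of $(a,b,f)$, then
\begin{equation}\label{repr}
\lim_{t\downarrow0}\frac{y(t,x)-H(x)}t=k(x).
\end{equation}
This is a variant of the representation of generators in \cite{BCHMP}.

The pair $\Delta=Y-H(X)$, $U=Z-\nabla H(X)$ solves a backward equation with terminal value $0$. Its driver $\gamma$ satisfies $|\gamma-k(X)|\le K(|\Delta|+|U|_a)$. By (T3), $\E[\sup|\Delta|^2+\int_0^t|U|^2_adr]\le Ct^2$ for $t\le1$. Hence
\[
y(t,x)-H(x)=\E\int_0^tk(X_r)\,dr+O(t^{3/2}).
\]
Fix $N$. The event $\{\sup_{r\le t}|X_r-x|>N\sqrt t\}$ has probability at most $C/N^2$. By the Cauchy--Schwarz inequality, it contributes at most $Ct/N$ to $\E\int_0^t|k(X_r)-k(x)|dr$. On its complement, $|k(X_r)-k(x)|\le o(1)+h(X^1_r)$, where
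\[
h(s)=|k(s,x_2)-k(x)|\,1_{\{|s-x_1|\le N\sqrt t\}}.
\]
Since $x_1$ is a Lebesgue point, $\|h\|_{L^1}=o(\sqrt t)$. By \eqref{occ2}, the complement contributes $o(t)$. Letting $t\to0$ and then $N\to\infty$, we obtain \eqref{repr}.

Now take any two subsequential limits given by Proposition \ref{forward}. By the direct part of the theorem, they have the same laws $\P_x$, and the same value functions for affine $H$. Apply \eqref{repr} with $f=0$, in which case $y(t,x)=\E H(X_t)$. It shows that the two limits have the same $a$ and $b$ for almost every $x_1$. Applied with affine $H$, it then shows that they have the same $f$. So the limit point is unique, and (B) holds.\qed

\appendix
\section{Appendix: quoted results}

\noindent\textbf{(T1)} \cite{AY} For Hilbert--Schmidt operators, $|(\Gamma^*\Gamma)^{1/2}-(\Gamma'^*\Gamma')^{1/2}|\le\sqrt2\,|\Gamma-\Gamma'|$.

\medskip\noindent\textbf{(T2)} \cite[Theorem 2.5]{KiK} Let $a,b$ be bounded and measurable. Let $a$ be uniformly elliptic, and uniformly continuous in $x_2$, uniformly in $x_1$. For $p>2$ and $h\in L^p((0,T)\times\R^n)$, the problem $\partial_tu+\mathcal Lu=h$, $u(T,\cdot)=0$, has a unique solution in $W^{1,2}_p$.

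\medskip\noindent\textbf{(T3)} If the martingale problem has a unique solution, every local martingale of the canonical filtration is a constant plus a stochastic integral with respect to $M$ \cite[Theorem III.4.29]{JS}. Under (C1), equation \eqref{bsde} then has a unique solution with $\E[\sup|Y|^2+\int_0^t|Z|_a^2dr]<\infty$, the process $Z$ being unique for this seminorm; see \cite{EH}. Suppose that a pair $(\Delta,U)$ in this class satisfies $d\Delta=-\gamma\,dr+U\,dM$, with $|\gamma|\le K(|\Delta|+|U|_a)+k$ and $k\ge0$. The standard a priori estimate is, for $t\le T$,
\[
\E\Big[\sup_{s\le t}|\Delta_s|^2+\int_0^t|U_r|_a^2dr\Big]\le C_{K,T}\,\E\Big[|\Delta_t|^2+\Big(\int_0^tk_r\,dr\Big)^2\Big].
\]

\noindent\textbf{(T4)} Under (C2), equation \eqref{bsde} has a unique solution with $Y$ bounded. For $t\le T$, the bound on $Y$ and the BMO norm of $\int Z\,dM$ depend only on $K$ and $T$. See \cite{Ko} and \cite[Theorems 2.5 and 2.6]{Mo}, and \cite{MW} for the formulation with a possibly singular bracket.

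\medskip\noindent\textbf{(T5)} \cite[Chapters 2 and 3]{Ka} Let $\Lambda$ be a continuous martingale with BMO norm at most $C$. Then $d\Q=\mathcal E(\Lambda)_t\,d\P$ defines a probability. There are $p>1$ and $C'$, depending only on $C$, such that $\E_\P(d\Q/d\P)^p+\E_\Q(d\P/d\Q)^p\le C'$.

\medskip\noindent\textbf{(T6)} \cite[Theorem A.2 and Lemma A.3]{CIL} A semiconvex function $\Psi$ is twice differentiable almost everywhere (Alexandrov). Suppose that it has a strict local maximum at a point, and let $\delta>0$. Consider the points within distance $\delta$ of it at which $\Psi$ plus some linear function of slope at most $\delta$ has a local maximum. These points form a set of positive measure (Jensen).

\medskip\noindent\textbf{(T7)} \cite[Theorem 3.2]{Bi} For random elements of a separable metric space, suppose that $\xi^\eps_\delta\Rightarrow\xi^0_\delta$ as $\eps\to0$, that $\xi^0_\delta\Rightarrow\xi^0$ as $\delta\to0$, and that $\lim_\delta\limsup_\eps\E[\mathrm{dist}(\xi^\eps,\xi^\eps_\delta)\wedge1]=0$. Then $\xi^\eps\Rightarrow\xi^0$.

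\end{document}
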